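\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Good reduction over three-dimensional global fields]{Groups with good reduction and the genus problem over three-dimensional global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take two finiteness theorems of I.A.~Rapinchuk from 2-dimensional to 3-dimensional global fields. In odd characteristic, we show that the finiteness conjecture for groups of quaternionic skew-hermitian forms with good reduction is equivalent to the finiteness of the degree 3 unramified cohomology of the base field. Under the same cohomological condition, and in any characteristic $\neq 2$, we prove that spinor groups have finite genus. The condition holds for all uniruled varieties, so the first result applies to $\F_q(x,y,z)$ and the second also to $\Q(x,y)$. Our main tool is a vanishing theorem for the degree 4 unramified cohomology of conic bundles over threefolds.
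\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with finiteness properties of linear algebraic groups over finitely generated fields. We consider two theorems recently proved by I.A.~Rapinchuk \cite{R} over 2-dimensional global fields, one on groups with good reduction and one on the genus of spinor groups, and take them one dimension higher (Theorems \ref{T:GR} and \ref{T:Genus}). Here a {\it $d$-dimensional global field} is the function field of a variety of dimension $d$ over a finite field, or of dimension $d-1$ over a number field.

Let $K$ be a finitely generated field. A set $V$ of discrete valuations of $K$ is {\it divisorial} if it comes from the prime divisors of a normal model of $K$ of finite type over $\Z$. The Arithmetic Finiteness Conjecture \cite[Conjecture 5.7]{RR1} predicts that, in good characteristic, a reductive $K$-group has only finitely many forms with good reduction at all $v\in V$. We will study the following groups of type $\mathsf D_n$. For a quaternion $K$-algebra $D$ and a nondegenerate skew-hermitian form $h$ on $D^n$, let $\Spin(D,h)$ be the universal cover of $\mathrm{SU}_n(h,D)$. We allow $D$ to be split, in which case we obtain the spinor groups of quadratic forms in $2n$ variables.

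Over 2-dimensional global fields, the conjecture was proved for spinor groups of quadratic forms by Chernousov, Rapinchuk, and Rapinchuk \cite{CRR2}. For a division algebra $D$ in characteristic 0, it is \cite[Theorem 1.1]{R}. In dimension 3, quadratic forms over $k(x,y)$, with $k$ a number field, were treated in \cite{RR2}, but we know of no corresponding result for skew-hermitian forms over division algebras. The relevant property of $K$ turns out to be the following:

\vskip2mm

\noindent (H) \ the unramified cohomology group $H^3(K,\mu_2)_V$ is finite.

\vskip2mm

\noindent This condition does not depend on $V$. It always holds in dimension 2, and in general it would follow from the conjectured finite generation of $\CH^2$ (see \S\ref{S:H}).

\begin{thm}\label{T:GR}
For a 3-dimensional global field $K$ of odd characteristic, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $K$ satisfies {\rm (H)}.
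\item[{\rm (ii)}] For every divisorial set $V$ and every $n\geq 3$, the groups $\Spin(D,h)$ with good reduction at all $v\in V$, where $D$ is any quaternion $K$-algebra and $h$ has rank $n$, fall into finitely many $K$-isomorphism classes.
\end{enumerate}
\end{thm}

Our second result concerns the {\it genus} $\gen_K(G)$, which consists of the isomorphism classes of those inner forms of $G$ whose maximal $K$-tori are, up to isomorphism, the same as those of $G$. It is conjectured to be finite \cite[Conjecture 8.10]{RR1}. For $G=\Spin_m(q)$ with $m\geq 10$ over a 2-dimensional global field of characteristic 0, this is \cite[Theorem 1.2]{R}; odd-dimensional and isotropic forms had been handled in \cite[Theorem 1.2]{CRR2}. The next statement contains these results.

\begin{thm}\label{T:Genus}
Let $K$ be a 2- or 3-dimensional global field of characteristic $\neq 2$ that satisfies {\rm (H)}. Then $\gen_K(\Spin_m(q))$ is finite for every nondegenerate quadratic form $q$ in $m\geq 5$ variables. If $\mathrm{char}\,K>0$, then the genus of every group $\Spin(D,h)$ of rank $\geq 3$ is finite as well.
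\end{thm}

The known cases of (H), recalled in Proposition \ref{P:H}, give unconditional statements.

\begin{cor}\label{C:Main}
The genus of $\Spin_m(q)$, $m \geq 5$, is finite if $K$ is the function field of
\begin{enumerate}
\item[{\rm (a)}] a surface over a number field that is birationally ruled over $\overline{\Q}$, or
\item[{\rm (b)}] a uniruled threefold, an abelian threefold, or a product of three curves over a finite field of odd characteristic.
\end{enumerate}
In case {\rm (b)}, statement {\rm (ii)} of Theorem \ref{T:GR} also holds.
\end{cor}

Let us indicate what goes into the proofs. Following \cite{R}, and the earlier work of Berhuy \cite{Ber} and Srinivasan \cite{Sri}, we study a skew-hermitian form through the quadratic form that it defines over the function field of the conic of $D$. In dimension 3, this leads to a new invariant in degree 4. It lives on a fourfold, one degree below the top, where the cohomological Hasse principle does not apply. The following theorem controls it, with no hypothesis on $K$.

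\begin{thm}\label{T:Unram}
Let $K$ be a 3-dimensional global field of odd characteristic, and let $L$ be the function field of a smooth conic over $K$. Then any class in $H^4(L,\mu_2)$ that is unramified at all discrete valuations of $L$ is zero.
\end{thm}

The analogous statement in degree 3, for conic bundles over surfaces, is due to Parimala and Suresh \cite{PS}. Like them, we deduce vanishing from a local-global principle for divisibility by a symbol.

In characteristic 0, we approach the genus differently: we show that groups over division algebras do not occur in it. This part of the argument has no upper bound on the dimension.

\begin{thm}\label{T:OnlySpin}
Let $K$ be a finitely generated field of transcendence degree $\geq 2$ over $\Q$, and let $m\geq 5$. Then every group in $\gen_K(\Spin_m(q))$ is the spinor group of a quadratic form.
\end{thm}

These results fall short of the conjecture for the groups $\Spin(D,h)$ in dimension 3 in two respects. First, we do not prove (H) in general, although Theorem \ref{T:GR} shows that in odd characteristic it is necessary. Second, we do not prove Theorem \ref{T:GR} in characteristic 0, because our proof of Theorem \ref{T:Unram} requires $2$ to be invertible on a proper model of $K$.

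\vskip2mm

\noindent {\bf Notations and conventions.} All fields have characteristic $\neq 2$. Since shrinking $V$ only enlarges the sets whose finiteness is in question, we assume the same for the residue fields $K^{(v)}$, $v\in V$. A group has {\it good reduction} at $v$ if it extends to a reductive group scheme over the completed valuation ring $\widehat{\cO}_v$. For a field or scheme $F$, we write
$$
H^i(F)=H^i(F,\Z/2), \qquad \bH^i(F)=H^i(F,\Q_2/\Z_2(i-1)).
$$
For a field, Voevodsky's theorem identifies $H^i(F)$ with the 2-torsion of $\bH^i(F)$. The Kummer class of $a$ is $(a)$, and cup products are written by juxtaposition. A subscript $V$ (resp.\ $X$) indicates the classes whose residues vanish at all $v\in V$ (resp.\ at all prime divisors of $X$). The components of a normal crossings divisor are assumed to be smooth.

\section{Preliminaries on unramified cohomology and conics}

\noindent {\bf 2.1. Unramified cohomology.} We will use the following known facts, in which $K$ is a finitely generated field.

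\vskip1mm

(U1) For a divisorial set $V$, the groups $H^1(K)_V$ and $H^2(K)_V$ are finite \cite{CRR1}, \cite[\S4]{CRR2}. The divisor class group of a model of $K$ is finitely generated \cite{Kahn}.

\vskip1mm

(U2) Let $V'\subset V$ be divisorial sets, so that $V \setminus V'$ is finite. The residue at $v\in V\setminus V'$ maps $H^i(K)_{V'}$ into $H^{i-1}(K^{(v)})_W$ for some divisorial set $W$ of $K^{(v)}$ (apply \cite[Proposition 6.4]{CRR2} after deleting a closed subset of codimension 2). If all of the latter groups are finite, then $H^i(K)_V$ has finite index in $H^i(K)_{V'}$. With (U1), this shows that (H) is independent of $V$.

\vskip1mm

(U3) If $X$ is smooth and proper over a finite field and has function field $K$, then the classes in $H^i(K)_X$ are unramified at all discrete valuations of $K$ \cite[\S4.1]{CT1}.

\vskip1mm

(U4) If, moreover, $X$ is projective of dimension $d\geq 1$, then Kato's complex
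$$
0\to H^{d+1}(K)\to\bigoplus_{x\in X^{(1)}}H^d(\kappa(x))\to\cdots\to\bigoplus_{x\in X^{(d)}}H^1(\kappa(x))
$$
is exact, and so is its analogue for $\bH$ (Kerz and Saito \cite{KS}).

\vskip2mm

\noindent {\bf 2.2. Cohomology of conics.} Let $Q$ be the conic of a quaternion algebra $D$ over a field $F$. By Witt's theorem, the kernel of $H^2(F)\to H^2(F(Q))$ is $\{0,[D]\}$. The next fact is due to Kahn, Rost, and Sujatha \cite[Proposition A.1]{KRS}; we recall the short proof.

\begin{lemma}\label{L:KRS}
For $i\geq 3$, the map $\bH^i(F)\to\bH^i(F(Q))_Q$ is surjective.
\end{lemma}
\begin{proof}
An unramified class lifts to $\bH^i(Q)$, and the Hochschild--Serre spectral sequence gives an exact sequence
$$
\bH^i(F)\to\bH^i(Q)\to H^{i-2}(F,\Q_2/\Z_2(i-2)).
$$
The last group is $K^M_{i-2}(F)\otimes\Q_2/\Z_2$. Being divisible, it is the image of the corestriction from a point $P\in Q$ of degree $\leq 2$. After correcting the lift by an element in the image of the Gysin map of $P$, which does not change it over $F(Q)$, we may therefore assume that it comes from $\bH^i(F)$.
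\end{proof}

\noindent {\bf 2.3. Smooth models of conics.} Let $K$ be the function field of a variety $X_0$ over a field $k$, where either $\mathrm{char}\,k=0$, or $k$ is finite and $\dim X_0\leq 3$. Fix $a,b\in K^\times$, and let $Q$ be the conic $ax^2+by^2=z^2$. The {\it type} of a prime divisor $Z$ on a model of $K$ is the vector $(v_Z(a),v_Z(b))\in(\Z/2)^2$.

\begin{lemma}\label{L:Model}
There exist a smooth projective model $X$ of $K/k$ and a normal crossings divisor $\Sigma\subset X$ such that:
\begin{enumerate}
\item[{\rm (i)}] $X\setminus\Sigma$ is an open subset of $X_0$ on which $a$ and $b$ are units;
\item[{\rm (ii)}] the components of $\Sigma$ of nonzero type through any given point have linearly independent types;
\item[{\rm (iii)}] $Q$ extends to a conic bundle $\cQ$ in a $\mathbb P^2$-bundle over $X$, such that $\cQ$ is smooth over $k$ and all fibers have rank $\geq 2$.
\end{enumerate}
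\end{lemma}
\begin{proof}
Resolution of singularities (\cite{CP} in positive characteristic) gives $(X,\Sigma)$ satisfying (i). Blowing up the intersection of two components of the same nonzero type separates them, and the exceptional divisor has type $0$. So we may assume that the unions $\Delta_1$, $\Delta_2$, $\Delta_0$ of the components of types $(1,0)$, $(0,1)$, $(1,1)$ are smooth. Blowing up $\Delta_0\cap\Delta_1\cap\Delta_2$ again creates only divisors of type $0$, and yields (ii).

Write $\dv a=\Delta_0+\Delta_1-2P_1$ and $\dv b=\Delta_0+\Delta_2-2P_2$. On the lattice $\cO(-P_1)\oplus\cO(-P_2)\oplus\cO(-\Delta_0)$ in $K^3$, the form $\langle a,b,-1\rangle$ is locally $s_0\langle s_1,s_2,-s_0\rangle$, where $s_i$ is an equation of $\Delta_i$. We define $\cQ$ by the local equations $s_1x^2+s_2y^2=s_0z^2$. At any point of $X$, at most two of the $s_i$ vanish, and those that do have independent differentials. Thus $\cQ$ is smooth by the Jacobian criterion.
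\end{proof}

\section{Condition (H)}\label{S:H}

The results of this section are essentially known (cf.\ \cite{CTK}, \cite{CRR2}, \cite{RR2}, \cite{R}). We collect them in the form that we need.

\begin{prop}\label{P:H}
Let $K$ be a finitely generated field, and let $X$ be a model of $K$ that is smooth over $\F_p$ or over $\Z[1/2]$.
\begin{enumerate}
\item[{\rm (i)}] If $\CH^2(X)$ has finite rank, then $K$ satisfies {\rm (H)}.
\item[{\rm (ii)}] If a finite extension of $K$ satisfies {\rm (H)}, then so does $K$.
\item[{\rm (iii)}] If $K$ satisfies {\rm (H)}, then so does $K(Q)$ for any smooth conic $Q$, and in particular $K(t)$.
\item[{\rm (iv)}] Condition {\rm (H)} holds for 2-dimensional global fields and for the fields in Corollary \ref{C:Main}.
\end{enumerate}
\end{prop}
\begin{proof}
Call a 2-primary torsion group {\it cofinite} if its 2-torsion is finite. This property passes to subgroups, quotients, and extensions. Set $C(X)=\CH^2(X)\otimes\Q_2/\Z_2$. By absolute purity, the coniveau spectral sequence gives an exact sequence
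$$
H^3(X,\Q_2/\Z_2(2))\to\bH^3(K)_X\to C(X)\to H^4(X,\Q_2/\Z_2(2)).
$$
The outer terms are cofinite because the groups $H^i(X,\Z/2)$ are finite. Hence (H) holds if and only if $C(X)$ is cofinite.

A homomorphism with torsion cokernel becomes surjective after tensoring with $\Q_2/\Z_2$. This gives (i). Applied to push-forward along a finite flat map of models, it gives (ii). For (iii), shrink $X$ so that $Q$ extends to a smooth conic bundle $\pi\colon\cQ\to X$ that is trivialized by an \'etale double cover. The map
$$
\CH^2(X)\oplus\Pic(X)\to\CH^2(\cQ),\qquad (z,l)\mapsto\pi^*z+c_1(\omega_{\cQ/X})\cdot\pi^*l,
$$
has torsion cokernel, as one sees from the projective bundle formula on the cover. Since $\Pic(X)$ is finitely generated, (iii) follows.

For 2-dimensional global fields, (H) is \cite[Theorem 6.1]{CRR2}. The function field of a geometrically ruled surface over a number field, or of a uniruled threefold over a finite field, has a finite extension $F(t)$ with $F$ a 2-dimensional global field, so (ii) and (iii) apply. For abelian threefolds and products of three curves over a finite field, $\CH^2$ has finite rank by Soul\'e \cite{Sou}.
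\end{proof}

\begin{cor}\label{C:Spin}
Let $K$ be a 2- or 3-dimensional global field satisfying {\rm (H)}, let $V$ be a divisorial set, and let $m\geq 5$. Up to isomorphism, only finitely many groups $\Spin_m(q)$ have good reduction at all $v\in V$.
\end{cor}
\begin{proof}
By \cite[Theorem 2.1]{CRR2} and (U1), it is enough that $H^i(K)_V$ be finite for all $i$. In dimension 2, this is proved in \cite{CRR2}. In dimension 3, only the degrees $i\geq 4$ remain. If $\mathrm{char}\,K>0$, then $H^i(K)=0$ for $i\geq 5$, and the case $i=4$ follows from (U4), (U2), and Proposition \ref{P:H}(iv). For a surface over a number field, $H^4(K)_V$ is finite by \cite[Th\'eor\`eme 6.2]{CT2}, and $H^i(K)_V$ is finite for $i\geq 5$ by \cite[Proposition 6.2]{R}.
\end{proof}

\section{Proof of Theorem \ref{T:GR}: Reduction to Theorem \ref{T:Unram}}

In this section and the next, $K$ is a 3-dimensional global field of odd characteristic. For now, we take Theorem \ref{T:Unram} for granted.

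\begin{prop}\label{P:Finite}
Let $X$ be a smooth model of $K$, let $\cQ\to X$ be a conic bundle with smooth fibers, and let $L$ be the function field of $\cQ$. Then $H^i(L)_{\cQ}$ is finite for all $i\neq 3$. If $K$ satisfies {\rm (H)}, then it is also finite for $i=3$.
\end{prop}
\begin{proof}
For $i\leq 3$, use (U1) and Proposition \ref{P:H}(iii). For $i\geq 5$, the group vanishes by Lemma \ref{L:KRS}, as $\mathrm{cd}_2K=4$. Let $i=4$. After shrinking $X$, we may view $\cQ$ as an open subset of a smooth projective conic bundle $\overline{\cQ}$ as in Lemma \ref{L:Model}. We have $H^4(L)_{\overline{\cQ}}=0$ by (U3) and Theorem \ref{T:Unram}. Each prime divisor in $\overline{\cQ}\setminus\cQ$ lies over a surface, so its function field is that of a smooth (possibly split) conic over a 2-dimensional global field. Such a field satisfies (H) by Proposition \ref{P:H}, and we conclude by (U2).
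\end{proof}

\noindent {\it Proof of Theorem \ref{T:GR}.} (i) $\Rightarrow$ (ii). By Corollary \ref{C:Spin}, we only need to consider division algebras $D$. We begin as in \cite[\S5]{R}. According to \cite[Lemma 4.6 and Remark 4.5]{R}, if $\Spin(D,h)$ has good reduction at $v$, then $D$ is unramified at $v$, and for any maximal order of $D\otimes K_v$, some multiple $\lambda_vh$ with $\lambda_v\in K_v^\times$ is unimodular over that order. By (U1), we may therefore fix $D=(a,b)$.

Shrinking $V$, we may assume that it comes from a smooth model $X=\Spec A$, where $A$ is factorial and $a,b\in A^\times$. Let $\Lambda$ be the Azumaya algebra $(a,b)_A$. For a given $h$, we can take $\lambda_v=1$ for almost all $v$, and then choose $\lambda\in K^\times$ with $v(\lambda)=v(\lambda_v)$ for all $v\in V$. Replacing $h$ by $\lambda h$ does not change the group. So it suffices to prove that there are only finitely many isometry classes of forms $h$ of rank $n$ that are unimodular over $\Lambda\otimes\widehat{\cO}_v$ for all $v\in V$.

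Let $\cQ\subset\mathbb P^2_X$ be the conic $ax^2+by^2=z^2$, with function field $L$. We have to keep the divisor $z=0$, which is removed in \cite{R}, because its function field is not known to satisfy (H). Fix an isomorphism $\varphi\colon D\otimes L\to M_2(L)$. Morita equivalence then attaches to $h$ a quadratic form $q_h$ over $L$. If $h$ has Gram matrix $(c_{ij})$, then $q_h$ has Gram matrix $(J^{-1}\varphi(c_{ij}))$, where $J$ is the standard alternating $2\times2$ matrix \cite[Proposition 3.1]{R}.

Let $w$ be a prime divisor of $\cQ$. The algebra $\Lambda\otimes\cO_w$ is split, so for some $g\in\mathrm{GL}_2(L)$, the isomorphism $\mathrm{Int}(g)\circ\varphi$ takes it to $M_2(\cO_w)$. Since $g^tJ^{-1}g=\det(g)J^{-1}$, replacing $\varphi$ by this isomorphism multiplies $q_h$ by $\delta_w=\det g$, up to isometry. Note that $\delta_w$ does not depend on $h$. The ring $\widehat{\cO}_w$ contains either $K$ or some $\widehat{\cO}_v$, so $h$ is unimodular over $\Lambda\otimes\widehat{\cO}_w$. Consequently, the class of $q_h$ lies in the subgroup
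$$
W'=\{\phi\in W(L)\mid \delta_w\phi\in W(\widehat{\cO}_w)\subset W(L_w)\ \text{for all prime divisors } w\}.
$$
The Milnor isomorphism $e_i\colon I^i(L)/I^{i+1}(L)\to H^i(L)$ is insensitive to scalar factors, and takes $W'\cap I^i(L)$ into $H^i(L)_{\cQ}$ \cite[Lemma 3.3]{CRR2}. Moreover, $I^6(L)=0$ because $L$ is a $C_5$-field. So $W'$ is finite by Proposition \ref{P:Finite}. Finally, the Witt class of $q_h$ determines that of $h$ \cite[Proposition 3.3]{PSS}, and hence determines $h$ up to isometry, the rank being fixed.

\vskip1mm

(ii) $\Rightarrow$ (i). Let $V$ come from a smooth projective model $X$, and let $r\in H^3(K)_X$. Choose $\phi\in I^3(K)$ with $e_3(\phi)=r$. As $r$ is unramified, the second residues of $\phi$ lie in the groups $I^3(K^{(v)})\simeq H^3(K^{(v)})$. They form a cycle in the Gersten--Witt complex of $X$, and hence in Kato's complex, which is its last nonzero filtration step (see \cite[Chapters 9 and 10]{Fas}). By (U4), they are the residues of an element of $I^4(K)\simeq H^4(K)$. Subtracting this element, we may assume that all second residues of $\phi$ vanish.

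Since $K$ is a $C_4$-field, $\phi$ is represented by a form $q_r$ of dimension 16. Over each $K_v$, this form has a diagonalization with unit entries, so $\Spin_{16}(q_r)$ has good reduction at all $v\in V$. The group determines $q_r$ up to similarity, and hence determines $r$. Thus (ii), with $n=8$ and $D$ split, implies that $H^3(K)_X$ is finite. \hfill $\Box$

\section{Proof of Theorem \ref{T:Unram}}

\noindent {\bf 5.1. Cohomology near a closed point.} Let $\F$ be the field of constants of $K$. Suppose $X$ is a smooth projective model of $K$ and $\Sigma\subset X$ is a normal crossings divisor, and set $U=X\setminus\Sigma$. A {\it double curve} is a connected component of the intersection of two components of $\Sigma$, and a {\it triple point} is a point lying on three components.

For a closed point $x \in X$, let $R_x$ be the henselization of $\cO_{X,x}$ and $K_x$ its fraction field. Let $t_1,\dots,t_s$ be equations of the components of $\Sigma$ through $x$, and put $U_x=\Spec R_x[1/t_1\cdots t_s]$. As the residue field is finite, $H^*(R_x)$ has basis $1,\epsilon$, where $\epsilon$ is the class of a nonsquare unit and $\epsilon^2=0$. By the Gysin sequence, $H^*(U_x)$ is spanned by the products of distinct elements among $\epsilon,(t_1),\dots,(t_s)$. In particular,
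\begin{equation}\label{E:Local}
H^{s+1}(U_x)\ \text{is generated by}\ \epsilon(t_1)\cdots(t_s),\qquad\text{and}\qquad H^i(U_x)=0\ \text{for}\ i>s+1.
\end{equation}
We also note that $(t)(t)=(-1)(t)$ is a multiple of $\epsilon$.

\begin{lemma}\label{L:Hasse}
A class $\xi\in H^4(K)$ that vanishes over $K_x$ for all closed points $x\in X$ is zero.
\end{lemma}
\begin{proof}
Suppose $\xi\neq 0$. Apply (U4) to $X$, then to a smooth projective model of a divisor at which $\xi$ has nonzero residue, and then to a curve on that model. We obtain a valuation $w$ of $K$ of rank 3, with finite residue field, at which the threefold residue of $\xi$ is nonzero. Thus $\xi$ is nonzero over the henselization $K_w^h$. The center of $w$ on $X$ is a closed point $x$, and there is a local homomorphism $R_x\to\cO_w^h$. Its kernel lies over the zero ideal of $\cO_{X,x}$, hence is zero. So $K_x\subset K_w^h$, a contradiction.
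\end{proof}

\noindent {\bf 5.2. A local-global principle.} The next proposition shows that divisibility by a class of degree 3 can be checked at the triple points. Its proof adapts Hasse's device of combining Dirichlet's theorem with a reciprocity law.

\begin{prop}\label{P:LG}
Let $\zeta\in H^4(U)$ and $\omega\in H^3(U)$, and let $N$ be a divisor supported on $\Sigma$. Assume that for every triple point $x$, there is a local equation $f_x\in K_x^\times$ of $N$ such that $\zeta=\omega\,(f_x)$ over $K_x$. Then $\zeta=\omega\,(f)$ in $H^4(K)$ for some $f\in K^\times$.
\end{prop}
\begin{proof}
Let $P$ be the set of triple points and $\Gamma$ the reduced union of the double curves. If $P$ is empty, then $\zeta$ is zero in $H^4(K)$ by (\ref{E:Local}) and Lemma \ref{L:Hasse}, so assume that $P\neq\emptyset$. Take an ample divisor $H$, with local equations $h_x$, and set $\mathcal M=\cO(2mH-N)$ for large $m$. At $x\in P$, this sheaf is generated by $f_xh_x^{-2m}$.

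Let $c$ be a double curve. The line bundle $\mathcal M|_c$, together with these trivializations along $P\cap c$, defines an element of the ray class group of $c$ with modulus $P\cap c$. By Dirichlet's theorem for function fields (a consequence of Weil's bounds, cf.\ \cite[Chapter 9]{Ros}), every ray class of sufficiently large degree contains a closed point. Hence, for $m$ large, $\mathcal M|_c$ has a section that takes the value $f_xh_x^{-2m}$ at each $x\in P\cap c$ and whose divisor is a single closed point $y_c$, with multiplicity one.

Distinct double curves meet only at triple points, where they form the three coordinate axes. So these sections glue to a section of $\mathcal M|_\Gamma$. By Serre's vanishing theorem, the latter extends to a section $f$ of $\mathcal M$ if $m$ is large. Viewing $f$ as an element of $K^\times$, we have
$$
\dv f=N+Z-2mH,
$$
where $Z$ is effective and meets $\Gamma$ only at the points $y_c$, transversally.

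We will show that $\xi=\zeta-\omega\,(f)$ vanishes over $K_y$ for every closed point $y$. If $y\in P$, then $f/f_y$ is a square in $K_y$, and we use the hypothesis. If $y\notin P$, then $\zeta$ vanishes over $K_y$ by (\ref{E:Local}), and there are three cases.

If $y\notin Z$, then $(f)$ comes from $H^1(U_y)$, so $\omega\,(f)$ comes from $H^4(U_y)=0$.

If $y\notin\Gamma$, then $\omega$ comes from $H^3(U_y)=0$.

The remaining case is $y=y_c$. Here $\omega=\delta\,\epsilon(t_1)(t_2)$ over $K_y$, with $\delta\in\Z/2$. Therefore $\xi=\delta\,\epsilon(t_1)(t_2)(z)$, where $z$ is a local equation of $Z$ and restricts to a uniformizer of $c$. Let $\beta\in H^2(\F(c))$ be obtained from $\xi$ by taking the residue along a component of $\Sigma$ containing $c$, and then along $c$. The local invariant of $\beta$ at a point $y'\in c$ can be computed from the image of $\xi$ over $K_{y'}$. It is therefore zero for $y'\neq y_c$, by the cases already treated, and equals $\delta/2$ at $y_c$. The reciprocity law for the Brauer group of $\F(c)$ gives $\delta=0$.

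Lemma \ref{L:Hasse} now shows that $\xi=0$.
\end{proof}

\noindent {\bf 5.3. Conclusion of the proof.} Let $L=K(Q)$, where $Q$ is the conic of $D=(a,b)$, and let $\eta\in H^4(L)$ be unramified at all discrete valuations. We also write $D$ for the class $(a)(b)$. Our aim is to show that $\eta$ is the image of a class of the form $D\,(g)(f)$, with $f,g \in K^\times$. Since $L$ splits $D$, this will prove the theorem.

\vskip1mm

\noindent {\it Step 1: $\eta$ comes from $H^4(K)$.} By Lemma \ref{L:KRS}, $\eta$ is the image of some $\zeta\in\bH^4(K)$. Put $K'=K(\sqrt a)$, so that $K'(Q)=K'(t)$. The image of $\zeta$ over $K'(t)$ is unramified, in particular at the Gauss extension of any discrete valuation $v$ of $K'$. So the residue of $\zeta_{K'}$ at $v$ vanishes over a purely transcendental extension, and hence is zero. By (U4), we have $\zeta_{K'}=0$. Thus $2\zeta=0$, that is, $\zeta\in H^4(K)$.

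\vskip1mm

\noindent {\it Step 2: the choice of $g$.} Choose $(X,\Sigma)$ and $\cQ$ as in Lemma \ref{L:Model}, so that $\zeta$ extends to $U=X\setminus\Sigma$. Let $\Sigma^0$ be the sum of the components of type $0$, and take a very ample class congruent to $\Sigma^0$ modulo $2\,\Pic(X)$. We may replace $\F$ by any extension of odd degree, since the corresponding restriction map on $H^4(L)$ is injective. By Bertini's theorem, we may therefore assume that this class contains a divisor $G$ such that $\Sigma+G$ has normal crossings. The divisor $G$ has type $0$, and we add it to $\Sigma$ and to $\Sigma^0$. Now $\Sigma^0\in 2\,\Pic(X)$, so there exists $g\in K^\times$ with
$$
\dv g\equiv\Sigma^0\pmod 2.
$$
The class $(g)$ extends to $U$, and we set $\omega=D\,(g)\in H^3(U)$.

\vskip1mm

\noindent {\it Step 3: the double curves of $\Sigma^0$.} Let $c$ be such a curve, and let $\zeta_c\in H^2(\F(c))$ be the residue of $\zeta$ taken first along a component $Z\supset c$ and then along $c$. At the generic point of $c$, the functions $a$ and $b$ are units up to squares. So $\cQ\to X$ is smooth there, and its fiber $Q_c$ is the conic of the specialization $D_c$ of $D$. The image of $\zeta_c$ over $\F(c)(Q_c)$ is the iterated residue of $\eta$ along the preimages of $Z$ and $c$, which is zero. By Witt's theorem,
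\begin{equation}\label{E:ec}
\zeta_c=e_cD_c\quad\text{for some}\ e_c\in\{0,1\}.
\end{equation}

\vskip1mm

\noindent {\it Step 4: the triple points.} Let $x$ be a triple point of $\Sigma$. Over $K_x$, we have $\zeta=\gamma\,\epsilon(t_1)(t_2)(t_3)$ with $\gamma\in\Z/2$. For a curve $c$ as in Step 3 that passes through $x$, the local invariant of $\zeta_c$ at $x$ is $\gamma/2$. By Lemma \ref{L:Model}(ii), at most two of the three components have nonzero type. The following computations take place over $K_x$.

(a) {\it All three components have type $0$.} Then $D$ comes from $H^2(R_x)=0$, so $\gamma=0$ by (\ref{E:ec}). Thus $\zeta=0$ and $\omega=0$.

(b) {\it Only $t_1$ has nonzero type.} Let $c$ be the curve $t_2=t_3=0$. The class $D$ comes from $H^2(R_x[1/t_1])$, so $D=\delta\,\epsilon(t_1)$, where $\delta/2$ is the local invariant of $D_c$ at $x$. By (\ref{E:ec}), $\gamma=e_c\delta$. Also, $\omega=\delta\,\epsilon(t_1)(t_2t_3)$, and therefore
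$$
\zeta=\omega\,(t_2^{e_c})=\omega\,(t_3^{e_c}).
$$

(c) {\it Both $t_1$ and $t_2$ have nonzero type.} As their types are independent, $D\equiv(t_1)(t_2)$ modulo multiples of $\epsilon$. Hence $\omega\,\epsilon=\epsilon(t_1)(t_2)(t_3)$, and $\zeta=\omega\,(u)$ for a suitable unit $u$.

\vskip1mm

\noindent {\it Step 5: the choice of $f$.} Let $X'\to X$ be obtained by blowing up the triple points of $\Sigma^0$, and then the strict transforms of the double curves $c$ of $\Sigma^0$, which have become disjoint. Denote by $E_c$ the exceptional divisor over $c$, and set $N=\sum_c e_cE_c$. The reduced preimage $\Sigma'$ of $\Sigma$ has normal crossings, and its complement is $U$. Every triple point $x'$ of $\Sigma'$ lies over a triple point $x$ of $\Sigma$, and $K_x\subset K_{x'}$.

We check the hypothesis of Proposition \ref{P:LG} at $x'$. In case (a), any local equation of $N$ will do. In case (b), $X'$ is the blow-up of $c$ over a neighborhood of $x$, so one of $t_2^{e_c}$, $t_3^{e_c}$ is a local equation of $N$ at $x'$. In case (c), the point $x'$ is not on $N$, and we take the unit $u$. The proposition, applied to $(X',\Sigma')$, yields $f\in K^\times$ with $\zeta=D\,(g)(f)$, as required. \hfill $\Box$

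\section{Proofs of Theorems \ref{T:Genus} and \ref{T:OnlySpin}}

\noindent {\bf 6.1. Tori and splitting fields.} Let $K$ be an infinite finitely generated field, let $G=\Spin(D,h)$ have rank $n\geq 3$, and let $G'\in\gen_K(G)$. Being an inner form of $G$, the group $G'$ is not trialitarian. So $G'=\Spin(A,\sigma)$ for a central simple algebra $A$ of degree $2n$ with orthogonal involution, where $A$ is attached to the vector representation. If $G'$ is of inner type $\mathsf D_4$, the half-spin representations give two further presentations of this kind \cite[\S\S26 and 42]{KMRT}. We denote the one or three algebras obtained in this way by $A_j$.

\begin{lemma}\label{L:Tori}
Suppose $h=h_0\perp h_1$, where $h_0$ has rank one, and let $E$ be the quadratic \'etale algebra whose norm one torus is $T_0=\mathrm{SU}_1(h_0,D)$. Then $E$ splits one of the $A_j$.
\end{lemma}
\begin{proof}
By Hilbert's irreducibility theorem, applied to the variety of maximal tori, $\mathrm{SU}_{n-1}(h_1,D)$ has a maximal $K$-torus $T_1$ that is generic over $E$ (cf.\ \cite[4.2]{Vos}). This means that the Galois action on the characters of $T_1$, restricted to $E$, contains the Weyl group $W_1=W(\mathsf D_{n-1})$. Let $T\subset G$ be the preimage of $T_0\times T_1$. The image of the Galois group of $K$ in $\mathrm{GL}(X(T)_\Q)$ then contains $W_1\subset W(G,T)$. The fixed space of $W_1$ is the line $\ell=X(T_0)_\Q$.

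Identify $T$ with a maximal torus of $G'$. Since $G'$ is an inner form of $G$, a Galois automorphism that acts on $X(T)$ through $W(G,T)$ also acts through $W(G',T)$. Thus $W_1$ is a subgroup of $W(G',T)$ generated by reflections. It is therefore the Weyl group of a subsystem $\Psi$ of the root system of $G'$. This subsystem has type $\mathsf D_{n-1}$, where $\mathsf D_2=\mathsf A_1\times\mathsf A_1$ and $\mathsf D_3=\mathsf A_3$, and $\ell=\Psi^\perp$.

Up to signed permutations, a subsystem of $\mathsf D_n$ is a sum of standard blocks of types $\mathsf A$ and $\mathsf D$ supported on disjoint sets of coordinates. So either $\Psi$ is the standard $\mathsf D_{n-1}$, or $n=4$ and $\Psi$ is a block $\mathsf A_3$. In the first case, $\ell$ contains weights $\pm\lambda$ of the vector representation; in the second, it contains weights $\pm\lambda$ of a half-spin representation. The Galois group preserves $\{\pm\lambda\}$, so the representation in question is Galois stable and corresponds to some $A_j$. Over $E$, the weight $\lambda$ is fixed. The projection onto its weight line is then an idempotent of reduced rank one in $A_j\otimes_KE$, so this algebra is split.
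\end{proof}

\noindent {\bf 6.2. Quadratic points of conics.} The following auxiliary statement rests on the arithmetic form of the Noether--Lefschetz theorem, for which we follow Terasoma's method \cite{Ter}.

\begin{prop}\label{P:NL}
Let $K$ be finitely generated of transcendence degree $\geq 2$ over $\Q$, and let $B$ be a quaternion division $K$-algebra. Given $\alpha_1,\dots,\alpha_r\in H^2(K)\setminus\{0,[B]\}$, there is a quadratic extension of $K$ that splits $B$ and none of the $\alpha_j$.
\end{prop}
\begin{proof}
Write $K=k(S)$, where $k\subset\mathbb C$ is finitely generated and $S$ is a geometrically integral surface over $k$. By Lemma \ref{L:Model}, we may assume that $S$ is smooth and projective, and that the conic of $B$ extends to a conic bundle $\pi\colon\cQ\to S$ with $\cQ$ smooth. For large $m$, the bundle $\mathcal L=\omega_{\cQ}^{-1}\otimes\pi^*\cO(m)$ is very ample. It has degree 2 on the fibers, so for a smooth $Y\in|\mathcal L|(k)$, the field $k(Y)$ is a quadratic extension of $K$ that splits $B$.

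We claim that for $m$ large and $Y$ outside a thin subset of $|\mathcal L|(k)$, the map $\Pic(\cQ)\to\Pic(Y)$ is bijective. We have a decomposition of rational Hodge structures
$$
H^2(Y_{\mathbb C},\Q)=H^2(\cQ_{\mathbb C},\Q)\oplus H_{\rm van}.
$$
By adjunction, $h^{2,0}(Y)\geq h^0(S,\cO(m))$, so for large $m$ the space $H_{\rm van}$ is not spanned by divisor classes. By Picard--Lefschetz theory, geometric monodromy acts irreducibly on $H_{\rm van}\otimes\Q_2$ (the proof in \cite[\S3.2]{Voi} works for any coefficient field of characteristic 0). For $Y$ outside a thin set, the image of $\mathrm{Gal}(\bar k/k)$ on $H_{\rm van}\otimes\Q_2$ contains the geometric monodromy group \cite[\S10.6]{Se}. The divisor classes in $H_{\rm van}$ span a proper Galois stable subspace, which must then be zero.

The projection of a divisor class to $H_{\rm van}$ is a rational Hodge class, hence a rational multiple of a divisor class. So all divisor classes on $Y_{\mathbb C}$ lie in $H^2(\cQ_{\mathbb C},\Q)$. By the Lefschetz hyperplane theorem, restriction to $Y$ is an isomorphism on $\Pic^0$, and is injective with torsion-free cokernel on integral $H^2$. Together with the theorem on $(1,1)$-classes, this gives $\Pic(\cQ_{\bar k})\simeq\Pic(Y_{\bar k})$. The claim follows, because for $Z=\cQ$ or $Y$, the group $\Pic(Z)$ is the kernel of the natural map $\Pic(Z_{\bar k})^{\mathrm{Gal}(\bar k/k)}\to\Br(k)$.

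Since $k$ is Hilbertian, the surfaces $Y$ of the claim are Zariski dense in $|\mathcal L|$. It remains to show that each $\alpha=\alpha_j$ is nonzero over $k(Y)$ for those of them lying in some dense open subset. Note that $\alpha$ is nonzero over $k(\cQ)$ by Witt's theorem.

Suppose first that $\alpha$ ramifies along a prime divisor $Z\subset\cQ$. Its residue defines a connected \'etale double cover $Z'$ of a smooth dense open subset $Z^\circ\subset Z$, which we take to be disjoint from the other ramification divisors. A general $Y$ meets $Z^\circ$ transversally. Its preimage in $Z'$ is irreducible, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} applied to the geometric components of the surface $Z'$. So $\alpha_{k(Y)}$ has nonzero residue along $Y\cap Z^\circ$.

Otherwise, $\alpha$ lies in ${}_2\Br(\cQ)$ by purity, and lifts to $\tilde\alpha\in H^2(\cQ,\mu_2)$. If $\alpha_{k(Y)}=0$, then $\tilde\alpha|_Y$ is the class of a line bundle, which extends to $\cQ$ by the claim. The map $H^2(\cQ,\mu_2)\to H^2(Y,\mu_2)$ is injective: this follows from the Hochschild--Serre spectral sequence, as the smooth affine threefold $(\cQ\setminus Y)_{\bar k}$ has no cohomology with compact support in degrees $\leq 2$. So $\tilde\alpha$ is itself the class of a line bundle, and $\alpha$ vanishes over $k(\cQ)$, a contradiction.
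\end{proof}

\noindent {\it Proof of Theorem \ref{T:OnlySpin}.} For odd $m$, every form of $\Spin_m(q)$ is a spinor group. Let $m\geq 6$ be even, take $G'$ in the genus, and suppose that none of the algebras $A_j$ attached to $G'$ is split. Choose a finite extension of $K$ that splits all the $A_j$ and makes $q$ hyperbolic. By a theorem of Cassels \cite{Cas}, it embeds in some $\Q_p$. Over $\Q_p$, the form $q$ contains three hyperbolic planes, and hence an anisotropic ternary form. As $K$ is dense in $\Q_p$, there is a ternary subform $\phi\subset q$ over $K$ that stays anisotropic over $\Q_p$.

The even Clifford algebra $B$ of $\phi$ does not split over $\Q_p$, so it is a division algebra whose class differs from every $[A_j]$. Proposition \ref{P:NL} gives a quadratic extension $E/K$ that splits $B$ but none of the $A_j$. Since $\phi$ becomes isotropic over $E$, it contains a binary form similar to the norm form of $E$. This contradicts Lemma \ref{L:Tori}, applied with $D$ split. Hence some $A_j$ is split, and $G'$ is the spinor group of a quadratic form. \hfill $\Box$

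\vskip2mm

\noindent {\it Proof of Theorem \ref{T:Genus}.} Let $G$ be one of the groups in the statement. By \cite[Corollary 1.2]{CRR3}, there is a divisorial set $V$ such that every $G'\in\gen_K(G)$ has good reduction at all $v\in V$.

If $G=\Spin_m(q)$ with $m$ odd, then every $G'$ is a spinor group. By Theorem \ref{T:OnlySpin}, the same is true for all $m$ when $K$ is 3-dimensional of characteristic 0. In these cases, we conclude by Corollary \ref{C:Spin}.

In the remaining cases, $G=\Spin(D,h)$. By Lemma \ref{L:Tori}, one of the algebras $A_j$ has index $\leq 2$, so every $G'$ is of the form $\Spin(D',h')$. If $K$ is 3-dimensional of odd characteristic, we apply Theorem \ref{T:GR}. If $K$ is 2-dimensional of odd characteristic, with model $X$, we apply that theorem to $K(t)$ and the model $X\times\mathbb A^1$. This suffices because $K(t)$ satisfies (H), and $K$-groups that become isomorphic over $K(t)$ are isomorphic over $K$ by specialization. Finally, if $K$ is 2-dimensional of characteristic 0, we use \cite[Theorem 1.1]{R} and Corollary \ref{C:Spin}. \hfill $\Box$

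\end{document}
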